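\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\sd}{\Sigma\Delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Decoding compressed bit-streams: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Compressive samples can be digitized by $\sd$ (sigma-delta) quantization and then compressed further with a Bernoulli matrix. Saab, Wang, and Y{\i}lmaz showed that a convex program recovers sparse and compressible signals from the resulting codeword. We give a short, self-contained proof of their theorem. It uses one estimate three times, and that estimate follows from a union bound over the integer points of an $\ell_1$ ball and a second-moment identity. The proof needs no chaining, no nets, no restricted isometry theory, and no singular value estimates for the difference matrix. We also correct the success probability in the original statement and show that the corrected probability is optimal up to constants.
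\end{abstract}

\section{Introduction}\label{sec:intro}

An analog-to-information converter turns a few linear measurements of a signal into a short string of bits, from which the signal can be approximated efficiently. Saab, Wang, and Y{\i}lmaz \cite{SWY} designed a converter whose error on sparse signals decays exponentially in the number of bits. The converter is easy to describe, but its analysis draws on several substantial results about random and structured matrices. How many of them are needed? We show that a basic concentration inequality for a single random vector is enough. We first recall the four stages of the converter.

\medskip
\noindent{\bf Compressive sampling:} A signal $x\in\R^N$ is observed as $y=\Phi x+e$, where $\Phi$ is an $m\times N$ sub-Gaussian matrix and $e$ is noise. Fix $0<\mu<1$. We call $(x,e,\varepsilon)$ \emph{admissible} if
\[
\|\Phi x\|_\infty\le\mu \qquad\text{and}\qquad \|e\|_\infty\le\varepsilon<1-\mu .
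\]

\noindent{\bf Quantization:} Let $D$ be the $m\times m$ difference matrix, so that $(Dw)_t=w_t-w_{t-1}$ with $w_0:=0$. Given $\|y\|_\infty\le1$, a stable $\sd$ scheme of order $r\ge1$ and step size $\delta$ outputs a vector $q$ over a finite alphabet such that
\begin{equation}\label{eq:state}
y-q=D^ru \qquad\text{with}\qquad \|u\|_\infty\le\gamma .
\end{equation}
Here $\gamma=\tilde\gamma(r)\delta$ is the stability constant. We use no other property of the quantizer.

\medskip
\noindent{\bf Encoding:} The codeword is $BD^{-r}q$, where $B$ is an $L\times m$ Bernoulli matrix independent of $\Phi$.

\medskip
\noindent{\bf Reconstruction:} The decoder returns any solution of
\begin{equation}\label{eq:opt}
(\hat x,\hat u,\hat e)\in\arg\min\|\tilde x\|_1\quad\text{subject to}\quad
\left\{\begin{array}{rcl}
BD^{-r}(\Phi\tilde x+\tilde e)-B\tilde u&=&BD^{-r}q,\\
\|B\tilde u\|_2&\le&3\gamma m,\\
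\|\tilde e\|_2&\le&\sqrt m\,\varepsilon .
\end{array}\right.
\end{equation}
The feasible $\tilde x$ form a closed set, so a solution exists whenever the problem is feasible.

\subsection{Definitions and notation}

We write $x_T$ for the vector $x$ with its entries outside $T$ set to zero, and $\sigma_k(x)$ for the $\ell_1$ distance from $x$ to the $k$-sparse vectors. The operator norm is $\|\cdot\|$. All projections are orthogonal, and $\log$ is the natural logarithm.

\begin{defn}[Sub-Gaussian and Bernoulli matrices]
A random matrix or vector is \emph{sub-Gaussian with parameter $\kappa\ge1$} if its entries are independent and each entry $\xi$ satisfies $\E\xi=0$, $\E\xi^2=1$, and $\E\ee^{t\xi}\le\ee^{\kappa^2t^2/2}$ for all real $t$. It is \emph{Bernoulli} if its entries are independent uniform signs.
\end{defn}

Up to the value of the parameter, this agrees with the tail definition used in \cite{SWY} for entries of mean zero and unit variance; see \cite{Ver}. We fix $\kappa$ to be the parameter of $\Phi$. Bernoulli matrices are sub-Gaussian with every parameter $\kappa\ge1$. If a matrix $X$ is sub-Gaussian and $z$ is a fixed unit vector, then $Xz$ is sub-Gaussian with the same parameter.

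\subsection{Main contributions}

We give a new proof of the following result, which is the main theorem of \cite{SWY} (Theorems 4 and 12 of the arXiv version).

\begin{thm}\label{thm:intro}
There are $C,c>0$, depending only on $\kappa$, with the following property. Let $1\le k\le N$ and $m/C\ge L\ge Ck\log(\ee N/k)$. With probability at least $1-4\ee^{-c\sqrt{mL}}-2\ee^{-cL}$, for all admissible $(x,e,\varepsilon)$, every solution of \eqref{eq:opt} obeys
\begin{equation}\label{eq:err}
\|x-\hat x\|_2\le d_1\Big(\frac Lm\Big)^{r/2-3/4}\delta+d_2\sqrt{\frac mL}\,\varepsilon+d_3\frac{\sigma_k(x)}{\sqrt k}.
\end{equation}
One may take $d_1=36(4\pi r)^r\tilde\gamma(r)$, $d_2=6$, and $d_3=1$.
\end{thm}

The proof rests on two observations. First, the decoder sees the state vector $u$ only through $Bu$. We may therefore replace $u$ by a slowly varying vector $w$ with $Bw=Bu$, and then the quantization error $D^rw$ is just a small additional noise. Second, every bound we need on $B$ and $\Phi$ says that some quadratic form is small. It suffices to check this on a finite set of integer vectors, because averaging extends it to all vectors.

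\begin{remark}[\bf The success probability]
Theorem 12 of \cite{SWY} states a failure probability of order $\ee^{-c\sqrt{mL}}$, without our term $\ee^{-cL}$. The proof given there yields only order $\ee^{-cL}$, since that is its bound for the failure of the restricted isometry property. We do not prove the printed probability, because it is false: Proposition~\ref{prop:sharp} shows that the term $\ee^{-cL}$ is necessary.
\end{remark}

\begin{remark}[\bf The range of $k$]
The two statements in \cite{SWY} assume $L\ge Ck\log N$ and $L\ge Ck\log(N/k)$. After tripling $C$, the first implies our hypothesis for all $N\ge2$, and the second implies it for $k\le N/2$. Since $\sigma_k(x)/\sqrt k$ is nonincreasing, \eqref{eq:err} for one $k$ gives it for all smaller $k$.

Near $k=N$ one must read $\log(N/k)$ as $\log(\ee N/k)$, as is customary. Otherwise $k=N=2$ and $L=1$ would be allowed. For Bernoulli $\Phi$ and $\varepsilon=0$, a vector $x\in\ker BD^{-r}\Phi$ with $\|x\|_1=\mu$ is then admissible and is decoded as $0$. This contradicts \eqref{eq:err} for $r\ge2$ and large $m$.
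\end{remark}

\subsection{Roadmap}

Section~\ref{sec:prior} compares our argument with earlier ones and identifies what it borrows. Section~\ref{sec:main} states a more general form of Theorem~\ref{thm:intro}, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:sharp} shows that the probability is optimal and is not needed for the error bound.

\section{Relevant prior work}\label{sec:prior}

\subsection{Sigma-Delta quantization and encoding}

G\"unt\"urk et al.\ \cite{GLPSY} brought $\sd$ quantization to compressed sensing, using Gaussian measurements and a decoder that first estimates the support. Krahmer, Saab, and Y{\i}lmaz \cite{KSY} treated sub-Gaussian measurements, and Feng and Krahmer \cite{FK} simplified that analysis. A one-stage convex decoder appeared in \cite{SWY15}. These papers have no encoding stage. The encoder $q\mapsto BD^{-r}q$ is due to Iwen and Saab \cite{IS}, who used it for finite frames. After \cite{SWY}, random encoding was taken up in \cite{LS} for low-rank matrices and revisited in \cite{AY}.

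\subsection{The existing proof}

The only earlier proof of \eqref{eq:err} that we know is the one in \cite{SWY}. It imports five results:
\begin{enumerate}
\item estimates for the singular values of $D^{-r}$, obtained in \cite{GLPSY} from the spectrum of $D$ and Weyl's inequalities;
\item a lower bound for the least singular value of an anisotropic random matrix \cite[Proposition 4.1]{KSY}, proved with the min-max principle and the chaining bound for suprema of chaos processes \cite{KMR};
\item the restricted isometry property (RIP) for a projection of $\Phi$, again from \cite{KMR};
\item a bound on $\|B\|$, quoted from \cite{FS};
\item a theorem that derives robust $\ell_1$ recovery from the RIP \cite{Fou}.
\end{enumerate}
Here Lemma~\ref{lm:key} takes the place of items 2--5, and a dimension count (Lemma~\ref{lm:smooth}) takes the place of item 1.

We keep two ideas from that proof. As in \cite{SWY}, we compare the minimizer with the true signal after conditioning on $B$ and projecting onto the row space of $BD^{-r}$. As in \cite{KSY}, we pass to a subspace whose dimension trades accuracy against probability. Our subspace comes from the classical $L^2$ Bernstein inequality. Smooth sequences that vanish at the boundary are familiar in $\sd$ frame quantization; see, e.g., \cite{BPA}.

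\subsection{Projected random matrices and Maurey's method}

The usual elementary route to sparse recovery goes from concentration to the RIP by a net argument \cite{BDDW}, and from the RIP to recovery by a separate theorem. Kasiviswanathan and Rudelson \cite{KR} carry out the first step for a fixed matrix times a sub-Gaussian one, starting from the Hanson--Wright inequality. Their result could replace the chaining above. One would still need the nets, the min-max argument, and items 1 and 5.

We use Maurey's empirical method \cite{Pis} instead. The averaging identity \eqref{eq:maurey} is the one behind Oliveira's transfer principle \cite{Oli} and Lemma 2.7 of Lecu\'e and Mendelson \cite{LM}. In those papers the input is a bound over all sparse vectors, which needs its own uniform estimate. We use the fact that Maurey's sample takes only finitely many values, as in its classical application to covering numbers. A union bound then supplies the input directly. The resulting two-sided inequality controls both extreme singular values for the encoder, and it also gives $\ell_1$ recovery.

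\section{Main Results}\label{sec:main}

Below, $C_1$ and $c_1$ are the constants of Lemma~\ref{lm:key}. They depend only on $\kappa$.

\begin{thm}\label{thm:main}
Let $1\le k\le N$ and $L\ge C_1k\log(\ee N/k)$, and let $n$ be an integer with $C_1L\le n\le m$. With probability at least $1-4\ee^{-c_1n}-2\ee^{-c_1L}$, for all admissible $(x,e,\varepsilon)$, the problem \eqref{eq:opt} is feasible and every solution obeys
\begin{equation}\label{eq:main}
\|x-\hat x\|_2\le36(2\pi r)^r\gamma\sqrt{\frac mL}\Big(\frac nm\Big)^{r-1/2}+6\sqrt{\frac mL}\,\varepsilon+\frac{\sigma_k(x)}{\sqrt k}.
\end{equation}
\end{thm}

Theorem~\ref{thm:intro} is the case $n=\lceil\sqrt{mL}\rceil$. The smallest permitted $n$ gives a better exponent.

\begin{cor}[faster error decay]\label{cor:fast}
Let $1\le k\le N$ and $m/C_1\ge L\ge C_1k\log(\ee N/k)$. With probability at least $1-6\ee^{-c_1L}$, the conclusion of Theorem~\ref{thm:intro} holds with exponent $r-1$ in place of $r/2-3/4$, and with $d_1=36(2\pi rC_1)^r\tilde\gamma(r)$.
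\end{cor}

\begin{remark}
For a $2K$-level midrise alphabet, the codeword can be stored in $\mathcal R=L\log_2(2Km^{r+1})$ bits \cite{SWY}. For fixed $L$, the quantization term in Corollary~\ref{cor:fast} therefore decays like $2^{-\frac{r-1}{r+1}\mathcal R/L}$. The exponent $r-1$ is not stated in \cite{SWY}, although it could also be obtained there by tuning the parameter $\alpha$ of \cite[Proposition 4.1]{KSY}.
\end{remark}

\begin{prop}[optimality of the probability]\label{prop:sharp}
Let $\Phi$ be standard Gaussian. Fix $\mu$, a stable scheme of order $r\ge2$, and any $d_1,d_2,d_3>0$. There are $p\in(0,1)$ and $m_0$ such that, whenever $m\ge m_0$, $1\le L\le m^{1/5}$, and $1\le k\le N$, the bound \eqref{eq:err} fails for some admissible $(x,e,\varepsilon)$ with probability at least $p^L/4$.
\end{prop}

For example, take $N=m^2$, $k=1$, and $L=\lfloor m^{1/5}\rfloor$. For large $m$ the hypotheses of Theorem~\ref{thm:intro} hold, and $p^L/4$ exceeds $C'\ee^{-c'\sqrt{mL}}$ for any fixed $C',c'>0$.

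\section{Proof of Theorem \ref{thm:main} and its corollaries}\label{sec:proof}

\subsection{Preliminaries}

Our one probabilistic input is a special case of the Hanson--Wright inequality \cite{RV}. Its short standard proof is in the appendix.

\begin{lm}\label{lm:HW}
There is $c_0=c_0(\kappa)>0$ such that, for every sub-Gaussian vector $\xi\in\R^m$ and every fixed projection $P$ of rank $d\ge1$,
\[
\Prob\big(\,\big|\|P\xi\|_2^2-d\big|>d/2\,\big)\le2\ee^{-c_0d}.
\]
\end{lm}

The next lemma passes from one vector to all vectors.

\begin{lm}\label{lm:key}
Put $C_1=\lceil132/c_0\rceil$ and $c_1=c_0/2$. Let $X$ be an $m\times M$ sub-Gaussian matrix, let $1\le k\le M$, and let $P$ be a fixed projection on $\R^m$ of rank $d\ge C_1k\log(\ee M/k)$. With probability at least $1-2\ee^{-c_1d}$,
\begin{equation}\label{eq:key}
\Big|\frac1d\|PXh\|_2^2-\|h\|_2^2\Big|\le\frac12\|h\|_2^2+\frac{\|h\|_1^2}{32k}\qquad\text{for all }h\in\R^M .
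\end{equation}
\end{lm}

\begin{proof}
Let $Q(h)=d^{-1}\|PXh\|_2^2-\|h\|_2^2$, let $s=32k+1$, and let $F=\{z\in\Z^M:\|z\|_1\le s\}$. Denote the standard basis by $f_1,\dots,f_M$. Each point of $F$ is a sum of $s$ vectors from $\{0,\pm f_1,\dots,\pm f_M\}$, so
\[
|F|\le\binom{2M+s}{s}\le\Big(\frac{2\ee M}{k}\Big)^{s}\le\Big(\frac{\ee M}{k}\Big)^{66k}\le\ee^{c_0d/2}.
\]
Apply Lemma~\ref{lm:HW} to $Xz/\|z\|_2$ for each nonzero $z\in F$. With probability at least $1-2\ee^{-c_1d}$,
\begin{equation}\label{eq:finite}
|Q(z)|\le\tfrac12\|z\|_2^2\qquad\text{for all }z\in F.
\end{equation}

Fix such an $X$. By homogeneity it suffices to prove \eqref{eq:key} when $\|h\|_1=s$. Let $\zeta_1,\dots,\zeta_s$ be independent, each equal to $\operatorname{sign}(h_j)f_j$ with probability $|h_j|/s$. Then $\E\zeta_i=h/s$, and $z=\zeta_1+\dots+\zeta_s$ always lies in $F$. Expanding the two quadratic forms gives
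\begin{equation}\label{eq:maurey}
\E Q(z)=\frac{s-1}{s}\,Q(h)+\sum_j|h_j|\,Q(f_j),\qquad
\E\|z\|_2^2=\frac{s-1}{s}\,\|h\|_2^2+s .
\end{equation}
Using \eqref{eq:finite} for $z$ and for each $f_j$, we get
\[
\frac{s-1}{s}\,|Q(h)|\le\frac12\E\|z\|_2^2+\frac s2=\frac{s-1}{2s}\,\|h\|_2^2+s .
\]
This is \eqref{eq:key}, because $s^2/(s-1)=\|h\|_1^2/(32k)$.
\end{proof}

We also need a supply of slowly varying vectors.

\begin{lm}\label{lm:smooth}
For each $1\le n\le m$ there is an $n$-dimensional subspace $S\subseteq\R^m$ such that $\|D^rw\|_2\le(2\pi rn/m)^r\|w\|_2$ for all $w\in S$.
\end{lm}

\begin{proof}
Note that $n+r\le2rn$. If $n+r\ge m$, any subspace will do, since $\|D\|\le2$. Otherwise let $J=\lfloor(n+r)/2\rfloor<m/2$. The real $m$-periodic sequences $w_t=\sum_{|j|\le J}a_j\ee^{2\pi ijt/m}$, identified with $(w_1,\dots,w_m)$, form a space of dimension $2J+1\ge n+r$. Choose an $n$-dimensional subspace $S$ on which the $r$ conditions $w_0=w_{-1}=\dots=w_{1-r}=0$ hold. On $S$, the matrix $D^r$ agrees with the periodic $r$th difference. The latter multiplies $a_j$ by $(1-\ee^{-2\pi ij/m})^r$, which has modulus at most $(2\pi J/m)^r\le(2\pi rn/m)^r$. Parseval's identity finishes the proof.
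\end{proof}

\subsection{Proofs of main results}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
\emph{The encoding matrix.} Let $P_S$ be the projection onto the subspace $S$ of Lemma~\ref{lm:smooth}. Apply Lemma~\ref{lm:key} to $X=B^T$, with both $M$ and $k$ there equal to $L$, once for the identity and once for $P_S$. Since $\|a\|_1^2\le L\|a\|_2^2$ on $\R^L$, with probability at least $1-4\ee^{-c_1n}$ we have
\begin{equation}\label{eq:B}
\|B\|\le2\sqrt m\qquad\text{and}\qquad\|P_SB^Ta\|_2\ge\tfrac12\sqrt n\,\|a\|_2\quad\text{for all }a\in\R^L .
\end{equation}
Fix such a $B$. The map $P_SB^T$ is the adjoint of the restriction of $B$ to $S$. Hence
\begin{equation}\label{eq:lift}
\text{every }b\in\R^L\text{ equals }Bw\text{ for some }w\in S\text{ with }\|w\|_2\le2\|b\|_2/\sqrt n .
\end{equation}

\emph{The sampling matrix.} Let $P$ be the projection onto the row space of $BD^{-r}$. It has rank $L$ by \eqref{eq:lift}, and it does not depend on $\Phi$. Apply Lemma~\ref{lm:key} to $X=\Phi$ and take square roots. With probability at least $1-2\ee^{-c_1L}$,
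\begin{equation}\label{eq:Phi}
\|h\|_2\le\sqrt{\frac2L}\,\|P\Phi h\|_2+\frac{\|h\|_1}{4\sqrt k}\qquad\text{for all }h\in\R^N .
\end{equation}
Fix such a $\Phi$. The rest of the proof is deterministic.

\emph{The error.} Let $(x,e,\varepsilon)$ be admissible. By \eqref{eq:state} and \eqref{eq:B} we have $\|Bu\|_2\le2\gamma m$, and $(x,u,e)$ is feasible for \eqref{eq:opt}. Put $h=\hat x-x$, and let $T$ index $k$ entries of $x$ of largest magnitude. Minimality gives
\[
\|x\|_1\ge\|x+h\|_1\ge\|x_T\|_1-\|h_T\|_1+\|h_{T^c}\|_1-\|x_{T^c}\|_1 ,
\]
so $\|h\|_1\le2\|h_T\|_1+2\sigma_k(x)\le2\sqrt k\,\|h\|_2+2\sigma_k(x)$. Substituting into \eqref{eq:Phi} and rearranging,
\begin{equation}\label{eq:h}
\|h\|_2\le\frac3{\sqrt L}\,\|P\Phi h\|_2+\frac{\sigma_k(x)}{\sqrt k}.
\end{equation}
Since $\|B(\hat u-u)\|_2\le6\gamma m$, \eqref{eq:lift} provides $w\in S$ with $Bw=B(\hat u-u)$ and $\|w\|_2\le12\gamma m/\sqrt n$. Subtracting the equality constraints for the two feasible triples gives
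\[
BD^{-r}\big(\Phi h+\hat e-e-D^rw\big)=0 .
\]
The matrices $P$ and $BD^{-r}$ have the same kernel. Therefore, by Lemma~\ref{lm:smooth},
\[
\|P\Phi h\|_2\le\|D^rw\|_2+\|\hat e-e\|_2\le\Big(\frac{2\pi rn}{m}\Big)^r\,\frac{12\gamma m}{\sqrt n}+2\sqrt m\,\varepsilon .
\]
Together with \eqref{eq:h}, this is \eqref{eq:main}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:intro} and Corollary \ref{cor:fast}]
For the theorem, take $C=C_1^2$, $c=c_1$, and $n=\lceil\sqrt{mL}\rceil$. Then $C_1L\le n\le m$ and $n\le2\sqrt{mL}$, so
\[
\sqrt{m/L}\,(n/m)^{r-1/2}\le2^r(L/m)^{r/2-3/4}.
\]
For the corollary, take $n=C_1L$. The same quantity is then at most $C_1^r(L/m)^{r-1}$.
\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

We show that the encoder nearly annihilates the first column $g$ of $\Phi$ with probability at least $p^L/4$. The decoder then mistakes a $1$-sparse signal for noise.

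Put $\eta=1/(2d_2)$, and let $p$ be the standard Gaussian measure of $[-\eta,\eta]$. Let $P$ be the projection onto the row space of $BD^{-r}$, and consider the events
\[
\|B\|\le2\sqrt m,\qquad\|Pg\|_2\le\eta\sqrt L,\qquad\|g\|_\infty\le m^{1/8}.
\]
For large $m$ the first has probability at least $1/2$, as in \eqref{eq:B}. Given $B$, the second has probability at least $p^L$, because $Pg$ is a standard Gaussian vector in a space of dimension at most $L$. The third fails with probability at most $2m\exp(-m^{1/4}/2)$. Since $L\le m^{1/5}$, all three hold with probability at least $p^L/4$ once $m$ is large.

On this event take
\[
t=\mu m^{-1/8},\qquad x=(t,0,\dots,0),\qquad e=0,\qquad\varepsilon=\eta t\sqrt{L/m}.
\]
These data are admissible for large $m$. We have $BD^{-r}(tPg)=BD^{-r}\Phi x$ and $\|tPg\|_2\le\sqrt m\,\varepsilon$, so the triple $(0,u,tPg)$ is feasible for \eqref{eq:opt}. Thus $\hat x=0$ and the error equals $t$. However, $\sigma_k(x)=0$ and $r/2-3/4\ge1/4$, so the right side of \eqref{eq:err} is at most $d_1\delta m^{-1/5}+t/2$. This is less than $t$ for large $m$. \qed

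\section{Appendix}

\begin{proof}[\bf Proof of Lemma \ref{lm:HW} (following \cite{RV})]
Let $\theta_0=1/(4\kappa^2)$, and let $g$ be a standard Gaussian vector independent of $\xi$. For any index set $I$ and $0\le\theta\le\theta_0$,
\begin{equation}\label{eq:mgf}
\E\ee^{\theta\|P\xi_I\|_2^2}=\E\ee^{\sqrt{2\theta}\langle Pg,\xi_I\rangle}\le\E\ee^{\theta\kappa^2\|Pg\|_2^2}=(1-2\theta\kappa^2)^{-d/2}\le\ee^{2\theta\kappa^2d}.
\end{equation}
Put $Y_i=\xi_i^2-1$ and write $\|P\xi\|_2^2-d=Z_1+Z_2$, where $Z_1=\sum_iP_{ii}Y_i$ and $Z_2=\sum_{i\ne j}P_{ij}\xi_i\xi_j$. Let $|\lambda|\le1/(6\kappa^2)$.

The one-dimensional case of \eqref{eq:mgf} gives $\E\ee^{\theta_0|Y_i|}\le\sqrt2\,\ee^{1/4}\le2$. Since $\E Y_i=0$, the exponential series yields $\E\ee^{\lambda Y_i}\le1+2(\lambda/\theta_0)^2\le\ee^{32\kappa^4\lambda^2}$. The numbers $P_{ii}$ lie in $[0,1]$ and sum to $d$, so $\E\ee^{\lambda Z_1}\le\ee^{32\kappa^4\lambda^2d}$.

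For a uniformly random index set $I$ we have $Z_2=4\,\E_I\langle P\xi_I,\xi_{I^c}\rangle$. Apply Jensen's inequality, integrate over $\xi_{I^c}$, and use \eqref{eq:mgf}:
\[
\E\ee^{\lambda Z_2}\le\E\ee^{4\lambda\langle P\xi_I,\xi_{I^c}\rangle}\le\E\ee^{8\kappa^2\lambda^2\|P\xi_I\|_2^2}\le\ee^{16\kappa^4\lambda^2d}.
\]
By the Cauchy--Schwarz inequality, $\E\ee^{\lambda(Z_1+Z_2)}\le\ee^{96\kappa^4\lambda^2d}$ for $|\lambda|\le1/(12\kappa^2)$. Markov's inequality with $\lambda=\pm1/(384\kappa^4)$ proves the lemma with $c_0=1/(1536\kappa^4)$.
\end{proof}

\end{document}
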